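# No Dichotomy for Entailment Problems in Separation Logic with Inductively Defined Predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the complexity of entailment between symbolic heaps depends on a fixed set of inductive rules. Echenim and Peltier proved that entailment is tractable for loc-deterministic P-rules of bounded width. We add to such rules a single non-recursive predicate, always the same, and show that the resulting problems cannot be classified. For every polynomial-time verifier, we construct a set of rules whose entailment problem is equivalent to deciding whether some witness satisfies a given circuit. The rules are deterministic and belong to the bounded treewidth fragment. As a consequence, entailment for one fixed set of rules is equivalent to integer factoring. If P ≠ NP, then some sets of rules have an entailment problem that is neither in P nor co-NP-hard, and it is undecidable, indeed $\Sigma^0_2$-hard, whether a given set of rules is tractable.

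**ACM Computing Classification System:** Theory of computation, Logic, Separation logic; Theory of computation, Problems, reductions and completeness

## 1. Introduction

Separation Logic (SL) [15, 19] describes the memory of a pointer program by combining assertions about disjoint parts of it. The atom $x\mapsto(y_1,\dots,y_k)$ describes one cell, and $\phi*\psi$ describes a heap that splits into a model of $\phi$ and a model of $\psi$. Structures of unbounded size are specified by user-defined rules, such as these rules for list segments:

$$\mathtt{ls}(x,y)\Leftarrow x\mapsto(y)\qquad\qquad \mathtt{ls}(x,y)\Leftarrow x\mapsto(z)*\mathtt{ls}(z,y).$$

Verification conditions then take the form of entailments between *symbolic heaps*, which combine a separating conjunction of atoms with equations and disequations. Entailment is undecidable for arbitrary rules [2, 14]. For progressing, connected and established (PCE) rules it is decidable [13] and 2-ExpTime-complete [8, 18].

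This cost has motivated a search for efficient special cases. Cook et al. [7] gave a polynomial-time algorithm for list segments. Chen, Song and Wu [6] extended it to compositional predicates with one source parameter, and proved hardness for doubly-linked segments. Le and Le [17] proposed a cyclic procedure for a class of predicates with ordered data. Echenim and Peltier [9] proved tractability for all *loc-deterministic P-rules* of bounded width, and showed that several relaxations of their conditions lead to co-NP-hardness or worse.

These works address instances of one question. A verification tool typically fixes a set of rules $\mathfrak R$ and then checks many entailments. Write $\mathrm{Ent}(\mathfrak R)$ for this problem. *For which sets $\mathfrak R$ is $\mathrm{Ent}(\mathfrak R)$ tractable?* The results above suggest that there could be a criterion separating the polynomial cases from the co-NP-hard ones, as there is for finite-domain constraint satisfaction [5, 22].

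We prove that no such criterion exists unless P = NP, already for deterministic PCE rules of width at most 15. For a polynomial-time relation $V(w,y)$, let $\mathrm{Sel}(V)$ be the following problem: given $w$ and a circuit $C$, is there a $y$ such that $V(w,y)$ and $C(y)=1$? Our main theorem states that **every problem $\mathrm{Sel}(V)$ is polynomial-time equivalent to $\mathrm{Ent}(\mathfrak R)$ for some such set $\mathfrak R$**. It has four consequences.

1. Every NP search problem with unique solutions, for instance factoring, is equivalent to entailment for a fixed set of rules.
2. If P ≠ NP, then some $\mathrm{Ent}(\mathfrak R)$ is neither in P nor co-NP-hard.
3. If P ≠ NP, then the tractable sets of rules are not recursively enumerable. Hence every decidable sufficient condition for tractability misses some tractable sets.
4. Under the Exponential Time Hypothesis, each complexity $2^{\Theta(\log^c N)}$, for an integer $c\ge2$, is attained by some set of rules.

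The sets we construct lie just outside the fragment of [9]. They consist of loc-deterministic P-rules together with the following two rules, where the subscripts are tags:

$$\begin{aligned}
\mathtt{wire}(r,x,x',y,y')&\Leftarrow r\mapsto_{h_0}(x,y)*\mathtt{cell}_{0^+}(x,x')*\mathtt{cell}_{0^-}(y,y')\\
\mathtt{wire}(r,x,x',y,y')&\Leftarrow r\mapsto_{h_1}(x,y)*\mathtt{cell}_{1^+}(x,x')*\mathtt{cell}_{1^-}(y,y').
\end{aligned}$$

A wire allocates two list nodes $x$ and $y$ that carry the same bit. Using wires, the left-hand side of an entailment can describe a list that encodes a computation, and the right-hand side can run a finite automaton on this list. Lower bounds of this shape appear in [9], and automata were encoded by inductive rules in [14].

The difficulty is the matching upper bound, which must hold for *all* entailments over the rules. It is a classical idea to have malformed encodings of computations detected, so that they become easy instances. Feder and Vardi [10] used it to prove non-dichotomy theorems for fragments of existential second-order logic (see also [3]). In SL this idea meets an obstacle. Any wire can be replaced by explicit cells, and its two ends can then be given different values. Such replacements disable the error detection and cut a computation into pieces that can be reassembled freely. We overcome this by letting every bit of the witness travel through the whole computation on a track of its own. A single explicit value on the track fixes the bit. If some bit is not fixed, then its track certifies that the entire computation is genuine.

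The diagonalization used for the second and third consequences is Ladner's [16]. Intermediate problems are known in infinite-domain constraint satisfaction [4] and, under stronger hypotheses, in equation solving over finite algebras [11]. Tractability was recently shown to be undecidable for planar counting problems [23]. We know of no earlier result of either kind for SL.

Section 2 defines the logic and two auxiliary problems. Section 3 constructs the rules and proves the lower bound. Section 4 gives the matching decision procedure. Section 5 derives the main theorem and its consequences, and Section 6 concludes.

## 2. Definitions

### 2.1. Syntax

We use the logic of [9], with locations as the only sort. A *spatial atom* is either a points-to atom $x\mapsto(y_1,\dots,y_k)$ or a predicate atom $p(x,y_1,\dots,y_k)$. In both cases its *root* is $x$. A *spatial formula* is a separating conjunction of spatial atoms. A *pure formula* is a conjunction of equations $x\approx y$ and disequations $x\not\approx y$. A *symbolic heap* is a conjunction $\phi\wedge\xi$ of a spatial formula and a pure formula. It contains no quantifier. With existential quantifiers, entailment is intractable even without predicates [2].

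An *inductive rule* has the form $p(x_1,\dots,x_n)\Leftarrow\lambda$, where the $x_i$ are distinct and $\lambda$ is a symbolic heap. The other variables of $\lambda$ are *existential*. The *width* of a set of rules is the largest arity of a predicate or length of a tuple occurring in it.

**Definition 2.1.** A rule is *progressing* if its body has exactly one points-to atom, and the root of this atom is $x_1$. It is *connected* if, moreover, the root of each predicate atom of the body occurs in the tuple of the points-to atom. A set of rules is *established* if the existential variables of each rule are allocated in every model of its body. It is *PCE* if it has all three properties.

Our rules have no pure part, so we recall the notions of [9] for that case only. A connected rule is a *P-rule* if the roots of its predicate atoms are pairwise distinct and are exactly its existential variables. A set of rules is *deterministic* if two distinct rules for the same predicate never match the same cell with the same arguments. This holds in particular when their tuples have different lengths. A deterministic set of P-rules without pure parts is *loc-deterministic*.

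### 2.2. Semantics

A *store* $s$ maps variables to an infinite set of locations. A *heap* $h$ is a finite partial map from locations to tuples of locations. The pair $(s,h)$ satisfies:

- $x\mapsto(y_1,\dots,y_k)$ if $h$ consists of the single cell $s(x)$, with contents $(s(y_1),\dots,s(y_k))$;
- $\phi_1*\dots*\phi_n$ if $h$ is a disjoint union of heaps $h_i$ such that $(s,h_i)$ satisfies $\phi_i$;
- a predicate atom if it satisfies the instantiated body of one of its rules, for some values of the existential variables.

The last clause is read inductively, and pure formulas are evaluated in the store. A *sequent* $\lambda\vdash\gamma$ is *valid* if every model of the symbolic heap $\lambda$ is a model of the symbolic heap $\gamma$.

**Definition 2.2.** For a finite set of rules $\mathfrak R$, the problem $\mathrm{Ent}(\mathfrak R)$ is the set of valid sequents over the predicates of $\mathfrak R$. The rules are not part of the input.

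The main theorem of [9] implies that $\mathrm{Ent}(\mathfrak R)$ is in P for every loc-deterministic set of P-rules. Our proofs do not depend on this result.

### 2.3. Selection Problems and Patterns

A *verifier* is a relation $V\subseteq\{0,1\}^*\times\{0,1\}^*$, given by a Turing machine with a polynomial clock.

**Definition 2.3.** The *selection problem* $\mathrm{Sel}(V)$ is the set of pairs $(w,C)$, where $C$ is a Boolean circuit with $p\ge0$ inputs, such that $(w,y)\in V$ and $C(y)=1$ for some $y\in\{0,1\}^p$.

Selection problems are in NP. We relate them to entailment through a problem on words. Fix the following alphabet, with seven *unsigned* and four *signed* letters:

$$\Sigma=\{\triangleright,\,0,\,1,\,\#,\,?,\,\square,\,/\}\ \cup\ \{0^+,\,1^+,\,0^-,\,1^-\}.$$

**Definition 2.4.** A *pattern* is a word made of letters of $\Sigma$ and of symbols $X^+$ and $X^-$, where $X$ ranges over names called *wires*. Each symbol $X^+$ or $X^-$ occurs at most once, and is called an *end* of $X$. The pattern is *closed* if each of its wires has two ends. A *completion* is obtained by choosing a bit $d$ for each wire $X$, and replacing $X^+$ by $d^+$ and $X^-$ by $d^-$. For $K\subseteq\Sigma^*$, the problem $\mathrm{Fill}(K)$ is the set of patterns that have a completion in $K$.

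To *flip* a wire in a completion is to change the bit chosen for it.

**Example 2.5.** The pattern $X^+\,1^+\,Y^-\,X^-$ is not closed. One of its four completions is $0^+1^+1^-0^-$. Flipping $X$ turns it into $1^+1^+1^-1^-$.

## 3. Lower Bounds

Throughout Sections 3 and 4 we fix a verifier $V$. We first define a regular language $K$, and then turn an automaton for its complement into inductive rules.

### 3.1. Tables

Let $M$ be a deterministic one-tape polynomial-time machine with the following behavior. It accepts $x\#y$, for $x,y\in\{0,1\}^*$, if and only if $x$ is the code of a pair $(w,C)$, the word $y$ has one bit for each input of $C$, $(w,y)\in V$, and $C(y)=1$.

We write configurations over the usual alphabet $\Lambda$ of tape symbols and pairs (state, symbol). The initial configuration is $\triangleright\,x\,\#\,y\,\square\cdots\square$, where $\triangleright$ is the left end marker scanned in the initial state. A symbol is *final* if it contains the accepting state. A function $\tau$ gives the next symbol at each position, from the current symbols at this position and at its one or two neighbors. On a row of fixed length, iterating $\tau$ reproduces the run of $M$ until the head leaves the row, after which no state appears. Adding unused symbols and extending $\tau$ arbitrarily, we identify $\Lambda$ with $\{0,1\}^b$ for some $b\geq1$.

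The next definition gives the format in which runs of $M$ are written.

**Definition 3.1.**

- A *sending port* is a pair of letters from $\{0^+,1^+\}$, and a *receiving port* is a pair of letters from $\{0^-,1^-\}$. A port is *marked* if its two bits differ. Otherwise their common bit is its *value*.
- A *track* is a sequence of two receiving ports, named W and N, followed by two sending ports, named E and S.
- A *square* consists of a *label* in $\{\triangleright,0,1,\#,?,\square\}$, then $b$ receiving ports called its *input ports*, then $b$ sending ports called its *output ports*, and finally one or more tracks.
- A *row* is the letter $/$ followed by one or more squares.
- A *table* is a sequence of one or more rows.

Whether a word is a table, and how it decomposes, depends only on its unsigned letters and on the signs of the others. We may therefore speak of the ports, tracks, squares and rows of a pattern whose completions are tables.

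We write $(t,i)$ for the $i$-th square of row $t$. Rows are counted cyclically, so the row after the last one is the first one. The *successor* of a square is the next square in the word, again cyclically. Two squares are *adjacent* if they are consecutive in the same row.

Intuitively, input and output ports carry the symbols of a run, and tracks carry the bits of the witness $y$.

**Definition 3.2.** A table is *accepting* if it satisfies (A1)–(A4).

- **(A1)** No port is marked, and the four ports of each track have the same value, called the value of the track.
- **(A2)** The labels of the first row form a word in $\triangleright\,\{0,1\}^*\,\#\,?^*\,\square^*$.

In the first row, the *content* of a square is its label, except that the content of a square labeled $?$ is the value of its first track. In the other rows, the content of a square is the symbol of $\Lambda$ formed by the values of its input ports.

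- **(A3)** The values of the output ports of each square form the symbol that $\tau$ computes from the contents of this square and of the adjacent ones.
- **(A4)** Some square has a final content.

These conditions do not say that the outputs of one row are the inputs of the next. That is the job of the wires, and the wiring has to be checked. An automaton cannot see wires. However, flipping one wire in a table without marked ports marks exactly the ports containing its ends. The following definitions exploit this.

**Definition 3.3.** A pair $(p,p')$ of a sending port and a receiving port is *legal* in three cases:

- $p$ is an E port, and $p'$ is a W port of the successor square;
- $p$ is an S port, $p'$ is an N port of the next row, and $p'$ lies in the first square of its row if $p$ does;
- $p$ is an output port, and $p'$ is an input port of the next row.

**Definition 3.4.** Let $U^+$ and $U^-$ be the sets of marked sending ports and of marked receiving ports of a table. The table is *faulty* if one of the following holds.

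- **(F1)** $|U^+|\ne|U^-|$ and $|U^+|+|U^-|\le2$.
- **(F2)** $U^+=\{p\}$, $U^-=\{p'\}$, and $(p,p')$ is not legal.
- **(F3)** $U^+$ consists of two S ports, lying in distinct squares $c_1,c_2$ of one row, and $U^-$ consists of two ports, lying in squares $e_1,e_2$. Moreover, either $e_1=e_2$, or $c_1,c_2$ are adjacent and $e_1,e_2$ are not.
- **(F4)** $U^+=\{p\}$ and $U^-=\{p'\}$, where $p$ is an S port. Moreover, the bit sequence in the output ports of the square of $p$ differs from the bit sequence in the input ports of the square of $p'$.

Let $K$ be the set of tables that are accepting or faulty. The role of each position in a table is determined by counting modulo constants from the preceding label. Given these roles, all the conditions above are first-order properties of words, since $b$ and $\tau$ are fixed. Hence $K$ is definable in monadic second-order logic. It is therefore regular, and an automaton for it can be computed from $V$ [21].

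**Lemma 3.5.** Given $(w,C)$, one can compute in polynomial time a closed pattern that belongs to $\mathrm{Fill}(K)$ if and only if $(w,C)\in\mathrm{Sel}(V)$.

*Proof.* Let $x$ be the code of $(w,C)$, and let $p$ be the number of inputs of $C$. Choose a polynomially bounded $n\ge|x|+p+2$ such that $M$ halts in fewer than $n$ steps on all inputs $x\#y$ with $|y|=p$.

The pattern has $n$ rows of $n$ squares. The labels of the first row are $\triangleright\,x\,\#\,?^p\,\square\cdots\square$, and all other labels are $\square$. Each square has tracks numbered $0,\dots,p$. In the $j$-th square labeled $?$, track $j$ is written first. We pair the ports as follows:

- the E port of track $j$ with the W port of track $j$ in the successor square;
- the S port of track $j$ in $(t,i)$ with the N port of track $j$ in $(t+1,i)$;
- the $k$-th output port of $(t,i)$ with the $k$-th input port of $(t+1,i)$.

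Each pair is joined by two fresh wires, one for the first positions of the two ports and one for the second positions.

In every completion, paired ports carry the same bits, so $U^-$ is the set of partners of the ports in $U^+$. This excludes (F1). All pairs are legal, which excludes (F2). The partner of an S port of $(t,i)$ lies in $(t+1,i)$, whose input ports carry the same bits as the output ports of $(t,i)$. This excludes (F3) and (F4). Thus no completion is faulty.

In an accepting completion, the contents of the first row are $\triangleright\,x\,\#\,y\,\square\cdots\square$ for some $y\in\{0,1\}^p$. By (A3) and the pairing, the following rows are obtained by iterating $\tau$. By (A4), $M$ accepts $x\#y$.

Conversely, suppose that $M$ accepts $x\#y$. Give the value $y_j$ to all tracks numbered $j\ge1$, and the value $0$ to the tracks numbered $0$. Fill the output ports row by row according to (A3). The result is an accepting completion. ∎

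### 3.2. The Inductive Rules

Let $\mathcal A$ be a complete deterministic automaton for $\Sigma^*\setminus K$. Write $q_1,\dots,q_m$ for its states, with $q_1$ initial, $\delta$ for its transition function, and $F$ for its set of accepting states. By taking a product and deleting unreachable states, we may assume two properties.

- **(D1)** Every state $q$ equals $\delta(q_1,v_q)$ for some word $v_q$.
- **(D2)** The state $\delta(q_1,v)$ determines the parities of the numbers of occurrences of $1^+$ and of $1^-$ in $v$.

The *tags* are the eleven letters of $\Sigma$ and four more symbols $!$, $\mathsf{end}$, $h_0$, $h_1$. We number them from 1 to 15 in this order, and represent the tag of a cell by the length of its tuple. In the following abbreviations, the length of the tuple is the number of the tag:

- $x\mapsto_a y$ stands for $x\mapsto(y,\dots,y)$, where $a\in\Sigma\cup\{!\}$;
- $x\mapsto_{\mathsf{end}}$ stands for $x\mapsto(x,\dots,x)$;
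- $r\mapsto_{h_d}(x,y)$ stands for $r\mapsto(x,y,\dots,y)$, where $d\in\{0,1\}$.

Let $\mathfrak R_V$ be the following set of rules, in which the states of $\mathcal A$ serve as predicates:

$$\begin{array}{rcll}
\mathtt{cell}_a(x,y)&\Leftarrow&x\mapsto_a y&\text{for each signed letter }a\\
\mathtt{hub}(r,x,y)&\Leftarrow&r\mapsto_{h_d}(x,y)&\text{for }d\in\{0,1\}\\
q_i(x)&\Leftarrow&x\mapsto_a y\,*\,q_j(y)&\text{if }a\in\Sigma\text{ and }\delta(q_i,a)=q_j\\
q_i(x)&\Leftarrow&x\mapsto_{\mathsf{end}}&\text{if }q_i\in F\\
q_i(x)&\Leftarrow&x\mapsto_{!}y\,*\,c_i(y)&\text{for }1\le i\le m\\
c_i(x)&\Leftarrow&x\mapsto_{!}y\,*\,c_{i-1}(y)&\text{for }2\le i\le m\\
c_1(x)&\Leftarrow&x\mapsto_{\mathsf{end}}.
\end{array}$$

Let $\mathfrak W$ consist of the two rules for $\mathtt{wire}$ given in the introduction, and put $\mathfrak R=\mathfrak R_V\cup\mathfrak W$.

All the rules are progressing and connected, and every existential variable is the root of an atom. Distinct rules for one predicate have tuples of different lengths. Hence $\mathfrak R$ is a deterministic PCE set of width 15, and $\mathfrak R_V$ is a loc-deterministic set of P-rules. The rules in $\mathfrak W$ are not P-rules, because they allocate the parameters $x$ and $y$ as well as $r$.

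We call $q_i$ and $c_i$ the *list predicates*. A *list spelling* $a_1\cdots a_n$ is a heap of $n+1$ cells, tagged $a_1,\dots,a_n,\mathsf{end}$ and of the shapes above, in which each of the first $n$ cells points to the next. An atom $p(x)$ with a list predicate holds exactly on the lists that start at $x$ and spell a word of $L(p)$, where

$$L(c_i)=\{!^{\,i-1}\},\qquad L(q_i)=\{u\in\Sigma^*\mid\delta(q_i,u)\in F\}\ \cup\ \{u\,!^{\,j}\mid u\in\Sigma^*,\ \delta(q_i,u)=q_j\}.$$

The suffix $!^{\,j}$ identifies the state $q_j$. Like (D1) and (D2), it is needed only for the upper bound, where we must handle sequents that use the predicates in unintended ways.

**Lemma 3.6.** Given a closed pattern $\pi$, one can compute in polynomial time a sequent that is valid if and only if $\pi\notin\mathrm{Fill}(K)$.

*Proof.* Let $n$ be the length of $\pi$. Take variables $z_0,\dots,z_n$, and a variable $r_X$ for each wire $X$. The left-hand side is the separating conjunction of:

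- $z_{i-1}\mapsto_a z_i$, for each position $i$ that holds a letter $a\in\Sigma$;
- $\mathtt{wire}(r_X,z_{i-1},z_i,z_{j-1},z_j)$, for each wire $X$ with $X^+$ at position $i$ and $X^-$ at position $j$;
- $z_n\mapsto_{\mathsf{end}}$.

The right-hand side is the separating conjunction of $q_1(z_0)$ and of the corresponding atoms $\mathtt{hub}(r_X,z_{i-1},z_{j-1})$.

In every model of the left-hand side, the cells $z_0,\dots,z_n$ form a list spelling a completion of $\pi$, and every completion arises in this way. The $\mathtt{hub}$ atoms hold exactly on the remaining cells $r_X$. So the right-hand side holds if and only if the completion is in $L(q_1)$, that is, not in $K$. ∎

## 4. Decision Procedure

We now decide arbitrary sequents over $\mathfrak R$ in polynomial time, with the help of queries to $\mathrm{Sel}(V)$.

### 4.1. Some Basic Properties of the Rules

For a spatial formula $\phi$, let $\mathit{alloc}(\phi)$ be the multiset consisting of the roots of its atoms, and of the second and fourth arguments of its $\mathtt{wire}$ atoms. In every model of $\phi$, the members of this multiset denote pairwise distinct allocated locations.

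A sequent $\phi\wedge\xi\vdash\psi\wedge\zeta$ is *normalized* if $\xi$ contains only disequations between distinct variables, $\phi$ contains no predicate $c_i$, and $\mathit{alloc}(\phi)$ has no repetition.

To normalize a sequent, eliminate the equations of $\xi$ by substitution on both sides. Then replace each atom $c_i(x)$ of $\phi$ by its unique complete unfolding, using fresh variables. These steps take polynomial time and preserve validity in both directions. If the result is not normalized, then its left-hand side is unsatisfiable and the sequent is valid.

Consider a normalized sequent, and let $Y$ be the set of its variables. The heap of a model of $\phi$ is a disjoint union of *pieces* $h_z$, one for each $z\in\mathit{alloc}(\phi)$. If $\phi$ contains an atom $q_i(z)$, then $h_z$ is the list described by this atom. Otherwise $h_z$ is the single cell at $s(z)$.

**Definition 4.1.** A model $(s,h)$ of $\phi$ is *generic* if $s$ is injective on $Y$ and, in each piece $h_z$, all cells other than $s(z)$ lie outside $s(Y)$.

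Up to a renaming of locations, a generic model is specified by choosing a bit for each $\mathtt{hub}$ atom and each $\mathtt{wire}$ atom of $\phi$, and a word of $L(q_i)$ for each atom $q_i(z)$. All combinations of choices occur, and all generic models satisfy $\xi$. The next lemma shows that no other aliasing needs to be considered.

**Lemma 4.2.** A normalized sequent $\phi\wedge\xi\vdash\psi\wedge\zeta$ is valid if and only if the following three conditions hold.

1. Every equation of $\zeta$ has the form $u\approx u$.
2. Every disequation of $\zeta$ occurs in $\xi$, up to symmetry, or relates two distinct members of $\mathit{alloc}(\phi)$.
3. Every generic model of $\phi$ satisfies $\psi$.

*Proof.* Let $g$ be a map on locations that is injective on the domain of a heap $h$. Let $g(h)$ be the heap obtained by applying $g$ to all addresses and contents. If $(s,h)$ satisfies a spatial formula, then so does $(g\circ s,g(h))$. This follows by induction on the satisfaction relation, because the rules contain no disequation.

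Assume 1–3, and let $(s,h)$ be a model of $\phi\wedge\xi$. By 1 and 2, it satisfies $\zeta$. Let $(s',h')$ be a generic model with the same bits and words. Define $g$ by sending $s'(u)$ to $s(u)$ for $u\in Y$, and each remaining cell of $h'$ to the corresponding cell of $h$. Then $g$ is injective on the domain of $h'$, and $g(h')=h$. By 3 and the observation above, $(s,h)$ satisfies $\psi$.

Conversely, assume that the sequent is valid. Generic models satisfy $\phi\wedge\xi$, which gives 1 and 3 and shows that $\zeta$ contains no disequation $u\not\approx u$. Suppose that a disequation $u\not\approx v$ violates 2. By symmetry, we may assume $u\notin\mathit{alloc}(\phi)$. Take a generic model, in which $s(u)$ is then unallocated, and apply the map that sends $s(u)$ to $s(v)$ and fixes all other locations. The result satisfies $\phi$. It also satisfies $\xi$, since only $u$ and $v$ have been identified. It falsifies $\zeta$, a contradiction. ∎

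### 4.2. From Sequents to Patterns

In generic models, the pieces covered by an atom of the right-hand side do not depend on the choices of bits and words. This allows us to examine these atoms one at a time.

**Lemma 4.3.** There is a polynomial-time algorithm that, given a sequent, either decides its validity or returns a list of patterns such that the sequent is valid if and only if none of them is in $\mathrm{Fill}(K)$.

*Proof.* We normalize the sequent and check Conditions 1 and 2 of Lemma 4.2. It remains to check Condition 3.

*Links and terminals.* We say that $z$ is a *link* to $z'$, and assign a symbol to it, in three cases:

- $\phi$ contains $z\mapsto_a z'$ or $\mathtt{cell}_a(z,z')$. The symbol is $a$.
- $z,z'$ are the second and third arguments of a $\mathtt{wire}$ atom $X$ of $\phi$. The symbol is $X^+$.
- $z,z'$ are the fourth and fifth arguments of a $\mathtt{wire}$ atom $X$ of $\phi$. The symbol is $X^-$.

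We say that $z$ is *terminal* if $\phi$ contains $z\mapsto_{\mathsf{end}}$ or an atom $q_j(z)$. As $\mathit{alloc}(\phi)$ has no repetition, at most one of all these cases applies to each variable.

*Supports.* We assign a *support* to each atom $B$ of $\psi$.

Suppose first that $B$ is not a list atom. Its support is $\mathit{alloc}(B)$. The atom $B$ can only hold on the cells at these variables, and these cells must contain only locations in $s(Y)$. If the support contains the root $z$ of an atom $q_j(z)$ of $\phi$, consider a generic model in which $h_z$ has several cells. There $s(z)$ points outside $s(Y)$, so $B$ holds on no subheap, and we reject the sequent.

Suppose now that $B=p(z_0)$ is a list atom. Follow the links from $z_0$. If this process repeats a variable, or reaches a variable that is neither a link nor terminal, then no generic model contains a list starting at $z_0$, and we reject the sequent. Otherwise it visits $z_0,\dots,z_k$, where $z_k$ is terminal, and the support of $B$ is $\{z_0,\dots,z_k\}$.

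If we have not rejected, then in every generic model each atom of $\psi$ can hold only on the union of the pieces $h_z$ with $z$ in its support. All pieces are nonempty. Hence Condition 3 holds if and only if:

- the supports, counted with multiplicities, partition $\mathit{alloc}(\phi)$; and
- each atom of $\psi$ holds on its union of pieces, in all generic models.

The first test is immediate. For an atom that is not a list atom, the second test concerns at most three cells and depends on at most three bits, so we try all cases.

*List atoms.* Let $B=p(z_0)$, and let $\pi$ be the sequence of symbols of $z_0,\dots,z_{k-1}$. This is a pattern, except that it may contain the letter $!$. Put $E=\{\varepsilon\}$ if $\phi$ contains $z_k\mapsto_{\mathsf{end}}$, and $E=L(q_j)$ if it contains $q_j(z_k)$. We must decide whether $uv\in L(p)$ for all completions $u$ of $\pi$ and all $v\in E$. There are four cases.

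(a) $p=c_i$. Since each $L(q_j)$ is infinite, the condition holds if and only if $E=\{\varepsilon\}$ and $\pi={!^{\,i-1}}$.

(b) $p$ is a state $q$, $E=\{\varepsilon\}$, and $\pi$ does not contain $!$. The condition says that $\delta(q,u)\in F$ for all completions $u$. By (D1), this means that $v_q\pi\notin\mathrm{Fill}(K)$. We add $v_q\pi$ to the output list.

(c) $p$ is a state $q$, $E=\{\varepsilon\}$, and $\pi$ contains $!$. The condition holds if and only if $\pi=\pi'\,!^{\,j}$, where $1\le j\le m$, $\pi'$ does not contain $!$, and all completions of $\pi'$ lead from $q$ to $q_j$.

(d) $p$ is a state $q$, and $E=L(q_j)$. Some words of $E$ begin with a letter of $\Sigma$, and no such letter follows $!$ in a word of $L(q)$. So $\pi$ must not contain $!$. As $!^{\,j}\in E$, all completions of $\pi$ must lead from $q$ to $q_j$. These two conditions are also sufficient.

In (c) and (d) we have to decide whether all completions of a pattern lead from $q$ to a given state. If the pattern contains a wire end, the answer is no. Indeed, flipping this wire changes the parity of the number of letters $1^+$ or of letters $1^-$, and therefore changes the state reached, by (D1) and (D2). If the pattern contains no wire end, we run the automaton on it. ∎

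### 4.3. From Patterns to Selection Problems

The patterns produced by Lemma 4.3 are arbitrary. Wires may be misplaced or have only one end, and any position may hold an explicit letter. We first deal with faults.

**Lemma 4.4.** Given a pattern whose completions are tables, one can decide in polynomial time whether it has a faulty completion, and whether it has a completion without marked ports.

*Proof.* A faulty table has at most four marked ports. Whether a table is faulty depends only on the set of its marked ports, and on the bits in the input and output ports of the squares containing them.

Enumerate all sets of at most four ports. For each set, enumerate the bits in these ports and in the input and output ports of their squares, in such a way that exactly the ports of the set are marked. There are polynomially many choices, since $b$ is fixed. A choice is realized by a completion if and only if the chosen positions can be given the chosen bits while the two positions of every other port have equal bits. This is a system of equations between bits of wires and constants, which is solved by computing connected components. The second question is the case of the empty set. ∎

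Call a pattern *faultless* if its completions are tables, none of them is faulty, and at least one of them has no marked port.

**Lemma 4.5.** In a faultless pattern, every wire has two ends, and they lie in a legal pair of ports.

*Proof.* Flip the wire in a completion without marked ports. If the wire has only one end, the result satisfies (F1). Otherwise one sending port and one receiving port become marked, and the result satisfies (F2) unless this pair is legal. ∎

Thus every wire of a faultless pattern either joins two tracks, or goes from an output port to an input port of the next row. Consider the graph whose vertices are the tracks and whose edges are the wires of the first kind. A connected component of this graph is *pinned* if one of its tracks contains a letter of $\Sigma$. It is *free* if its tracks consist only of wire ends.

By (A1), all tracks of a component have the same value in an accepting completion. For a pinned component, this value is dictated by the pattern. The following lemma is the key step. It shows that a single free component forces the whole table to behave correctly, including the parts given by explicit letters.

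**Lemma 4.6.** Suppose that a faultless pattern has a free component. Then all its rows have the same length. Moreover, in every accepting completion, the input ports of $(t+1,i)$ have the same values as the output ports of $(t,i)$, for all $t$ and $i$.

*Proof.* The E port of a track in the free component consists of wire ends. By Lemma 4.5, these wires lead to tracks of the successor square, which belong to the same component. So the component has a track in every square. In particular, every square is the origin of a *vertical wire*, that is, a wire whose positive end lies in an S port.

We claim that every vertical wire $X$ starting in $(t,i)$ ends in $(t+1,i)$. By Lemma 4.5, it ends in a square $(t+1,j)$, and $j=1$ if $i=1$. Let $i>1$, and assume the claim for all $i'<i$.

For each $i'<i$, take a vertical wire $X'$ starting in $(t,i')$. It ends in $(t+1,i')$. Flip both $X$ and $X'$ in a completion without marked ports. This marks two S ports, in the distinct squares $(t,i)$ and $(t,i')$. If the negative ends of $X$ and $X'$ were in the same port, no receiving port would be marked, and (F1) would hold. So two receiving ports are marked, in $(t+1,j)$ and $(t+1,i')$. Since (F3) fails, $j\ne i'$. When $i'=i-1$, the failure of (F3) also gives $|j-(i-1)|=1$. Thus $j\ge i$ and $|j-(i-1)|=1$, so $j=i$. This proves the claim.

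It follows that row $t+1$ is at least as long as row $t$. As rows are counted cyclically, they all have the same length.

Finally, take an accepting completion, and flip a vertical wire from $(t,i)$ to $(t+1,i)$. This marks exactly the two ports containing its ends, and changes no input or output port. Since (F4) fails, the output ports of $(t,i)$ agree with the input ports of $(t+1,i)$. ∎

**Lemma 4.7.** There is a polynomial-time algorithm that, given a pattern $\pi$, either decides whether $\pi\in\mathrm{Fill}(K)$ or returns a pair that is in $\mathrm{Sel}(V)$ if and only if $\pi\in\mathrm{Fill}(K)$.

*Proof.* If the completions of $\pi$ are not tables, answer no. If some completion is faulty, answer yes. If every completion has a marked port, or if the labels violate (A2), answer no. These tests take polynomial time by Lemma 4.4.

In the remaining case $\pi$ is faultless, and we must decide whether it has an accepting completion. Let $\triangleright\,x\,\#\,?^p\,\square\cdots\square$ be the labels of its first row.

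Given a map $\beta$ from components to bits, we compute a completion $\pi_\beta$ as follows. Each wire between tracks receives the bit of its component. This determines the contents of the first row. Once the contents of row $t$ are known, each wire starting at an output port of row $t$ receives the bit prescribed by (A3). By Lemma 4.5, this fills all the wire ends in the input ports of row $t+1$. If row $t$ is not the last one, we read off the contents of row $t+1$ and continue. Whenever the value of a port or track is needed in this computation, we use its first bit.

Every wire receives exactly one bit, and $\pi_\beta$ is computed in polynomial time. By induction on the rows, every accepting completion equals $\pi_\beta$, where $\beta$ gives the values of its components.

*Case 1: all components are pinned.* Give each component the bit of the first explicit letter in its tracks. This is the only map $\beta$ for which $\pi_\beta$ can be accepting. We compute $\pi_\beta$ and test it.

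*Case 2: some component is free.* For $y\in\{0,1\}^p$, define $\beta_y$ as follows.

- A pinned component receives its bit as in Case 1.
- A free component that contains the first track of a square labeled $?$ in the first row receives $y_j$, where $j$ is least such that it contains the first track of the $j$-th of these squares.
- Every other free component receives $0$.

In polynomial time we build a circuit $C'$ with $p$ inputs such that $C'(y)=1$ if and only if $\pi_{\beta_y}$ is accepting and the contents of its first row are $\triangleright\,x\,\#\,y\,\square\cdots\square$.

The pattern has an accepting completion if and only if $C'$ is satisfiable. One direction is immediate. For the other, take an accepting completion, and let $y$ be read from its first row. Resetting the components of the third kind to $0$ preserves (A1) and changes no content. So the result is accepting, and it equals $\pi_{\beta_y}$.

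Now suppose that $C'(y)=1$. By Lemma 4.6 and (A3), the contents of the rows of $\pi_{\beta_y}$ are obtained by iterating $\tau$ on its first row. By (A4), $M$ accepts $x\#y$. Hence $x$ is the code of a pair $(w,C)$, and $(w,y)\in V$.

If $x$ is not a code, we therefore answer no. If $x$ is the code of $(w,C)$, then every $y$ satisfying $C'$ also satisfies $(w,y)\in V$. So $C'$ is satisfiable if and only if $(w,C')\in\mathrm{Sel}(V)$, and we return $(w,C')$. ∎

## 5. Properties of the Entailment Problems

### 5.1. Equivalence with Selection Problems

The two previous sections combine into our main result.

**Theorem 5.1.** From any verifier $V$ one can compute a loc-deterministic set $\mathfrak R_V$ of P-rules such that $\mathfrak R=\mathfrak R_V\cup\mathfrak W$ is a deterministic PCE set of width 15 with the following properties.

1. $\mathrm{Sel}(V)$ is polynomial-time many-one reducible to the complement of $\mathrm{Ent}(\mathfrak R)$.
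2. In polynomial time, a sequent can be either decided or mapped to a list of instances of $\mathrm{Sel}(V)$, such that it is valid if and only if all these instances are negative.

In particular, $\mathrm{Ent}(\mathfrak R)$ is in co-NP and is polynomial-time Turing equivalent to $\mathrm{Sel}(V)$.

*Proof.* The rules are those of Section 3.2. Item 1 follows from Lemmas 3.5 and 3.6. Item 2 follows from Lemmas 4.3 and 4.7. Since $\mathrm{Sel}(V)$ is in NP, Item 2 places non-validity in NP. ∎

We call the sets $\mathfrak R_V\cup\mathfrak W$ *wired*. Our first consequence concerns search problems.

**Corollary 5.2.** Let $V$ be a verifier such that each $w$ has at most one witness $y$ with $(w,y)\in V$, of length polynomially bounded in $|w|$. There is a wired set $\mathfrak R$ such that $\mathrm{Ent}(\mathfrak R)$ is polynomial-time Turing equivalent to the problem of computing the witness, or reporting that none exists. In particular, there is a wired set whose entailment problem is equivalent to integer factoring.

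*Proof.* To decide whether $(w,C)\in\mathrm{Sel}(V)$, compute the witness of $w$, check its length, and evaluate $C$ on it. Conversely, queries with constant circuits determine whether a witness exists and what its length is. Queries with circuits that output one of their inputs then determine its bits. Now apply Theorem 5.1.

For factoring, let $(w,y)\in V$ when $y$ is the canonical encoding of the nondecreasing list of primes whose product is the number $w$. This relation is decidable in polynomial time [1]. ∎

### 5.2. Intermediate Complexities

The Exponential Time Hypothesis (ETH) [12] implies that satisfiability of 3-CNF formulas with $n$ variables cannot be decided in time $2^{o(n)}$. It yields explicit examples with tight bounds.

**Corollary 5.3.** For every integer $c\ge2$, there is a wired set $\mathfrak R$ such that sequents of size $N$ can be decided in time $2^{O(\log^cN)}$ and, under ETH, not in time $2^{o(\log^cN)}$.

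*Proof.* Let $(w,y)\in V$ when $|y|\le\lceil\log_2(|w|+1)\rceil^c$. Exhaustive search decides $\mathrm{Sel}(V)$ in time $2^{O(\log^cN)}$. By Theorem 5.1(2), the same bound holds for entailment.

Given a 3-CNF formula $C$ with $n$ variables and no repeated clause, put $k=\lceil n^{1/c}\rceil$ and $w=1^{2^k}$. Then $C$ is satisfiable if and only if $(w,C)\in\mathrm{Sel}(V)$. Theorem 5.1(1) turns this pair into a sequent in time $2^{O(k)}$, which is $2^{o(n)}$. An algorithm running in time $2^{o(\log^cN)}$ would decide this sequent in time $2^{o(k^c)}=2^{o(n)}$. ∎

To work under the weaker assumption P ≠ NP, we use another family of verifiers. Let $S\subseteq\mathbb N$ be such that $n\in S$ is decidable in time polynomial in $n$, and put

$$V_S=\{(w,y)\mid |w|\in S\text{ and }|y|\le|w|\}.$$

If $S$ is finite, then witnesses have bounded length, so $\mathrm{Sel}(V_S)$ is in P. If $S$ is cofinite, then circuit satisfiability reduces to $\mathrm{Sel}(V_S)$ by taking $w$ long enough, so $\mathrm{Sel}(V_S)$ is NP-complete.

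The next lemma is Ladner's delayed diagonalization [16], with an additional waiting phase.

**Lemma 5.4.** Assume P ≠ NP. Given a machine $T$ that enumerates a set of integers, and a flag $f\in\{\mathrm{off},\mathrm{on}\}$, one can compute a verifier $V_S$ with the following properties.

1. If $T$ enumerates a finite set, then $S$ is finite when $f=\mathrm{off}$, and cofinite when $f=\mathrm{on}$.
2. If $T$ enumerates an infinite set, then $\mathrm{Sel}(V_S)$ is not in P, and is not NP-hard under polynomial-time Turing reductions.

*Proof.* Fix effective enumerations $(A_i)$ of the polynomially clocked machines and $(B_i)$ of the polynomially clocked oracle machines. We describe an infinite process that controls a switch, and let $S$ be the set of $n$ such that the switch is on at step $n$. Simulating $n$ steps decides $n\in S$ in time polynomial in $n$.

The process records the steps at which it moves the switch. At any moment it therefore knows the finite or cofinite set $S'$ that would result if the switch were never moved again. For $i=1,2,\dots$, it performs three phases.

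- *Phase 1.* Turn the switch on. Search exhaustively for an input on which $A_i$ disagrees with $\mathrm{Sel}(V_{S'})$.
- *Phase 2.* Turn the switch off. Search exhaustively for a formula whose satisfiability is decided incorrectly by $B_i$ with oracle $\mathrm{Sel}(V_{S'})$.
- *Phase 3.* Set the switch to $f$. Run $T$ until it has listed $i$ distinct integers.

After each of the two searches, the process leaves the switch unchanged until the step number exceeds the lengths of all the instances of $\mathrm{Sel}(V_{S'})$ involved in the error found. Then $S$ and $S'$ agree on all the relevant numbers, so the error persists for $\mathrm{Sel}(V_S)$.

Both searches terminate because P ≠ NP. In Phase 1, $S'$ is cofinite and $\mathrm{Sel}(V_{S'})$ is NP-complete. In Phase 2, $S'$ is finite and the oracle is in P.

If $T$ enumerates a finite set, the process eventually stays in Phase 3 forever, which gives Item 1. Otherwise every $A_i$ and every $B_i$ is defeated, which gives Item 2. ∎

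**Theorem 5.5.** If P ≠ NP, there is a wired set $\mathfrak R$ such that $\mathrm{Ent}(\mathfrak R)$ is in co-NP, but is neither in P nor co-NP-hard, even under polynomial-time Turing reductions.

*Proof.* Apply Lemma 5.4 to a machine that enumerates $\mathbb N$, and then apply Theorem 5.1. ∎

### 5.3. Undecidability of Tractability

One might still hope to recognize the tractable sets of rules, without classifying the others. This is also impossible.

**Theorem 5.6.**

1. From a Turing machine $T$ one can compute a wired set $\mathfrak R$ such that $\mathrm{Ent}(\mathfrak R)$ is co-NP-complete if $T$ halts on the empty input, and is in P otherwise.
2. Assume P ≠ NP. Given a deterministic PCE set $\mathfrak R$ of width at most 15, it is $\Sigma^0_2$-hard to decide whether $\mathrm{Ent}(\mathfrak R)$ is in P. It is also $\Sigma^0_2$-hard to decide whether it is co-NP-hard. In particular, neither property is recursively enumerable, and neither is its negation.

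*Proof.* For Item 1, let $S$ be the set of $n$ such that $T$ halts within $n$ steps. This set is cofinite if $T$ halts, and empty otherwise. Apply Theorem 5.1 to $V_S$.

For Item 2, recall that deciding whether a machine enumerates a finite set is $\Sigma^0_2$-complete [20]. Compose Lemma 5.4 with Theorem 5.1. With the flag off, the resulting entailment problem is in P if and only if the enumerated set is finite. With the flag on, it is co-NP-hard if and only if the enumerated set is finite. ∎

**Remark 5.7.** The level $\Sigma^0_2$ is optimal. Entailment is decidable when a PCE set of rules is part of the input [13, 18]. Hence each of the two properties can be expressed by saying that some clocked machine is correct on all inputs, where correctness on one input is decidable. The assumption P ≠ NP is necessary for our rules, since the entailment problems of all wired sets are in co-NP.

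## 6. Conclusion

Adding one fixed non-recursive predicate to the tractable rules of [9] yields entailment problems equivalent to arbitrary selection problems. Unless P = NP, there is thus no dichotomy between tractable and co-NP-hard sets of rules, and no effective description of the tractable ones. This holds within the PCE fragment, for deterministic rules of bounded width with no data and no pure constraints. Sufficient conditions such as those of [6, 7, 9] can be extended further, but no decidable condition covers all tractable cases.

Several questions remain open. We do not know exactly which polynomial-time degrees contain an entailment problem, for instance whether the degree of graph isomorphism does. Our construction relies on each wire having at most two ends, so it does not settle whether a dichotomy holds for deterministic P-rules with data variables, which can be shared by any number of atoms. Finally, satisfiability is easy for all the rules considered here, and it would be interesting to know whether satisfiability, unlike entailment, admits a dichotomy.
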